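\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\io}{\in\omega}
\newcommand{\seqn}[1]{\langle#1\colon n\io\rangle}
\newcommand{\system}{\langle K_\alpha,\pi_\alpha^\beta\colon\alpha\le\beta\le\delta\rangle}

\begin{document}

\title[Short proofs of the Josefson--Nissenzweig property]{Products, simple
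extensions, and the finitely supported Josefson--Nissenzweig property: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\k{a}kol, Sobota, and Zdomskyy studied compact spaces which carry a weakly* null
sequence of finitely supported measures of norm one. They showed that these are
exactly the spaces without the $\ell_1$-Grothendieck property, that limits of
inverse systems of simple extensions are among them, and that so are all products
of two infinite compact spaces. We give short self-contained proofs of the three
theorems.

For products, one application of the Cauchy--Schwarz inequality replaces the
probabilistic and combinatorial estimates used so far. For inverse limits, we need
neither uniformly regular measures nor uniformly distributed sequences. The same
argument covers systems of $\tau$-simple extensions, $\tau<\frakc$, of arbitrary
length, which answers a question of those authors.
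\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Josefson \cite{Jos75} and Nissenzweig \cite{Nis75}, the unit
sphere of the dual of an infinite-dimensional Banach space contains a weakly* null
sequence. For a space $C(K)$ the terms of such a sequence are measures on $K$, and
one may ask for them to have finite supports. Banakh, K\k{a}kol, and \'Sliwa
\cite[Theorem 1]{BKS19} proved that this is possible precisely when $C_p(K)$
contains a complemented copy of $(c_0)_p$, where the subscript indicates the
pointwise topology.

\begin{definition}
A \textit{JN-sequence} on a compact space $K$ is a weakly* null sequence of measures
of norm $1$. It is an \textit{fsJN-sequence} (a \textit{csJN-sequence}) if its terms
are finitely (countably) supported. If such a sequence exists, then $K$ has
\textit{the fsJNP} (\textit{the csJNP}).
\end{definition}

The paper \cite{KSZ20} of K\k{a}kol, Sobota, and Zdomskyy has three principal
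results on the fsJNP. We reprove each of them in full, in three independent
sections.

\medskip

The first says that the fsJNP is the negation of the $\ell_1$-Grothendieck property
(Theorem \ref{thm:groth}). The original proof goes through a long construction of
disjointly supported sequences, but the one in \cite[Section 4]{KSZ23} is already
elementary, so our gain here is modest. We replace its three truncation and
normalization arguments with a single lemma, which also handles non-zero weak*
limits.

\medskip

The second says that limits of inverse systems of simple extensions, among them
several classical Efimov spaces, have the fsJNP (Theorem \ref{thm:simple}). The
proof in \cite[Section 9]{KSZ20} obtains a uniformly regular measure from two
theorems of Borodulin-Nadzieja \cite{PBN07}, and then a uniformly distributed
sequence from a theorem of Mercourakis \cite{Mer96}. A separate argument, by
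counting boundary points, treats $\tau$-simple extensions in systems of length at
most $\frakc$; see also \cite[Theorems 6.10 and 6.19]{KSZ23}. We use none of these
tools. The product measure on $2^\omega$ has only one lift to the limit space, so by
compactness \textit{any} lifts of its dyadic approximations converge, and their
differences form an fsJN-sequence. The length of the system plays no role, and we
obtain a positive answer to the question from \cite[Section 9.2]{KSZ20} about
systems longer than $\frakc$ (Theorem \ref{thm:tau}).

Both ingredients have predecessors. That non-atomic measures are insensitive to
simple extensions is the idea behind results of Borodulin-Nadzieja
\cite[Section 4]{PBN07} and of D\v{z}amonja and Plebanek \cite[Lemma 4.1]{DP07}.
Dyadic points of the Cantor space are lifted in \cite[Section 9.2]{KSZ20}. The
simplification comes from joining the two by compactness.

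\medskip

The third says that $K\times L$ has the fsJNP whenever $K$ and $L$ are infinite
compact spaces (Theorem \ref{thm:product}). It strengthens the theorem of Cembranos
\cite{Cem84} and Freniche \cite{Fre84} that $c_0$ is complemented in
$C(K\times L)$. The proofs in \cite[Section 11]{KSZ20} and \cite{KSZproc} work on
$\beta\omega\times\beta\omega$, with a tail bound for the binomial distribution and
two case distinctions. The more recent elementary proof of K\k{a}kol and \'Sliwa
\cite{KS25} computes the largest measure of a rectangle by binomial identities,
estimates it by Wallis's formula, and again passes to \v{C}ech--Stone
compactifications. We keep the measures of \cite{KSZ20} but test them directly on
products of continuous functions, and the whole estimate becomes one displayed
computation. The inequality behind it is classical: it is the easy half of
Khintchine's inequality, known for Hadamard matrices as Lindsey's lemma. Estimates
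of this kind also yield Macphail's theorem on unconditionally convergent series in
$\ell_1$, see \cite{Mac47,Tei}.

\section{Preliminaries and notation}

Compact spaces are Hausdorff, and $\frakc$ is the continuum. A \textit{measure} on a
compact space $K$ is a signed Radon measure, identified with an element of $C(K)^*$;
we write $\mu(f)$ for $\int f\,\mathrm{d}\mu$. The finitely supported and the
countably supported measures form the spaces $\Delta(K)$ and $\ell_1(K)$,
respectively, and the former is norm dense in the latter. For distinct points $x_i$
we have $\|\sum_i a_i\delta_{x_i}\|=\sum_i|a_i|$.

By $P(K)$ we denote the weakly* compact set of probability measures on $K$. A
measure is \textit{non-atomic} if it vanishes on singletons. A continuous map
$\pi\colon K\to L$ sends $\mu\in P(K)$ to its \textit{image} $\pi[\mu]\in P(L)$,
given by $\pi[\mu](B)=\mu(\pi^{-1}[B])$. This operation is weakly* continuous.

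Apart from these facts, we use only the Stone--Weierstrass theorem: a subalgebra of
$C(K)$ which contains the constants and separates points is dense.

\section{The $\ell_1$-Grothendieck property}

\begin{definition}[\cite{KSZ20}]
A compact space $K$ has \textit{the $\ell_1$-Grothendieck property} if those
sequences in $\ell_1(K)$ which converge weakly* in $C(K)^*$ also converge weakly.
Replacing $\ell_1(K)$ with $\Delta(K)$ defines \textit{the $\Delta$-Grothendieck
property}.
\end{definition}

\begin{lemma}\label{lem:norm}
If a compact space $K$ lacks the fsJNP, then every weakly* convergent sequence
$\seqn{\mu_n}$ in $\ell_1(K)$ converges in norm.
\end{lemma}
\begin{proof}
Pick $\nu_n\in\Delta(K)$ with $\|\nu_n-\mu_n\|\to0$, so that $\seqn{\nu_n}$ is
weakly* convergent. If it were not norm Cauchy, there would be $\eps>0$ and indices
$k_n,m_n\ge n$ with $\|\nu_{k_n}-\nu_{m_n}\|\ge\eps$. These differences are weakly*
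null, and after normalization they would form an fsJN-sequence.
\end{proof}

\begin{theorem}\label{thm:groth}
For a compact space $K$, the following conditions are equivalent:
\begin{enumerate}
\item the $\ell_1$-Grothendieck property;
\item the $\Delta$-Grothendieck property;
\item the failure of the fsJNP;
\item the failure of the csJNP.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (1)$\Rightarrow$(2) and (4)$\Rightarrow$(3) are trivial, and Lemma
\ref{lem:norm} shows that (3) implies both (1) and (4).

For (2)$\Rightarrow$(3) we recall the gliding hump from the proof of Schur's
theorem. Under (2), an fsJN-sequence $\seqn{\mu_n}$ would be weakly null, so
$\mu_n(h)\to0$ for every bounded Borel function $h$. In particular $|\mu_n|(F)\to0$
for every finite $F$. Passing to a subsequence, we may thus assume that
$|\mu_n|(F_n)\le1/3$, where $F_n=\bigcup_{k<n}\supp(\mu_k)$. The sets
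$\supp(\mu_n)\sm F_n$ are pairwise disjoint. Put $h(x)=\sgn\mu_n(\{x\})$ on the
$n$-th of them, and $h=0$ elsewhere. Then $\mu_n(h)\ge2/3-1/3$ for all $n$, a
contradiction.
\end{proof}

\section{Inverse limits and the fsJNP}

\subsection{Simple extensions}

An inverse system $\system$ of compact spaces is \textit{continuous} if, for each
limit ordinal $\gamma\le\delta$, the space $K_\gamma$ is the limit of the spaces
$K_\alpha$, $\alpha<\gamma$. A continuous surjection $\pi\colon K\to L$ is
\textit{simple} if one of its fibers has two points and all the others are
singletons. A \textit{system of simple extensions} is a continuous system in which
$K_0=2^\omega$ and all the maps $\pi_\alpha^{\alpha+1}$ are simple. (In \cite{KSZ20}
the spaces are also required to be perfect and totally disconnected, which we will
not need.)

\begin{definition}
A continuous surjection $\pi\colon K\to L$ of compact spaces \textit{has unique
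lifts} if every non-atomic $\rho\in P(L)$ is the image of at most one $\mu\in P(K)$.
\end{definition}

\begin{lemma}\label{lem:simple}
Simple maps have unique lifts.
\end{lemma}
\begin{proof}
Let $x$ be the point with the two-point fiber, and let $\rho=\pi[\mu]$ be
non-atomic. For every closed $F\sub K$ we have
\[F\sub\pi^{-1}[\pi[F]]\sub F\cup\pi^{-1}(x).\]
As $\mu(\pi^{-1}(x))=\rho(\{x\})=0$, we get $\mu(F)=\rho(\pi[F])$. By regularity,
this determines $\mu$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\system$ be a continuous inverse system of compact spaces with $K_0=2^\omega$.
If all the maps $\pi_\alpha^{\alpha+1}$ have unique lifts, then $K_\delta$ has the
fsJNP.
\end{proposition}
\begin{proof}
Let $\lambda$ be the usual product measure on $2^\omega$. We first show that any two
measures $\mu,\mu'\in P(K_\delta)$ with image $\lambda$ are equal. Their images
$\mu_\alpha,\mu'_\alpha$ on $K_\alpha$ are non-atomic, since an atom would project
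to an atom of $\lambda$. By induction, $\mu_\alpha=\mu'_\alpha$ for all
$\alpha\le\delta$. Indeed, the successor step is our assumption. At a limit
$\gamma$, the two measures agree on all functions $f\circ\pi_\alpha^\gamma$ with
$\alpha<\gamma$ and $f\in C(K_\alpha)$, and these are dense in $C(K_\gamma)$ by the
Stone--Weierstrass theorem.

The map $\pi_0^\delta$ is onto, as the system is continuous and the successor maps
are onto. For each finite binary sequence $s$, choose $y_s\in K_\delta$ lying over
the point $s^\frown\langle1,0,0,\ldots\rangle$. The points $y_s$ are pairwise
distinct, so the probability measures
\[\nu_n=\frac{1}{2^n}\sum_{s\in\{0,1\}^n}\delta_{y_s}\]
have pairwise disjoint supports. The image of $\nu_n$ on $2^\omega$ agrees with
$\lambda$ on the cylinders given by the first $n$ coordinates, so these images
converge weakly* to $\lambda$. Hence every cluster point of $\seqn{\nu_n}$ in
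$P(K_\delta)$ has image $\lambda$, and by the first paragraph there is at most one
cluster point. Since $P(K_\delta)$ is compact, $\seqn{\nu_n}$ converges weakly*.
Therefore $\seqn{\frac12(\nu_n-\nu_{n+1})}$ is an fsJN-sequence.
\end{proof}

Lemma \ref{lem:simple} and Proposition \ref{prop:lift} give the theorem.

\begin{theorem}\label{thm:simple}
The limit $K_\delta$ of any system of simple extensions has the fsJNP.\qed
\end{theorem}

\subsection{Systems of $\tau$-simple extensions}

A continuous surjection is \textit{irreducible} if it maps no proper closed subset
onto the whole range. A \textit{system of $\tau$-simple extensions} in the sense of
\cite[Section 9.2]{KSZ20} is, in particular, a continuous system of totally
disconnected compact spaces in which $K_0=2^\omega$ and each map
$\pi=\pi_\alpha^{\alpha+1}$ is irreducible and satisfies
\[\big|\partial\pi[U]\sm\pi[\partial U]\big|\le\tau
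\quad\text{for all closed }U\sub K_{\alpha+1}.\]
For clopen $U$ this reads $|\partial\pi[U]|\le\tau$. The remaining conditions of
that definition will not be used.

\begin{lemma}\label{lem:tau}
Let $\pi\colon K\to L$ be an irreducible map of compact spaces, with $K$ totally
disconnected. If $|\partial\pi[U]|<\frakc$ for every clopen $U\sub K$, then $\pi$
has unique lifts.
\end{lemma}
\begin{proof}
Let $\rho=\pi[\mu]$ be non-atomic, let $U\sub K$ be clopen, and consider the closed
set $D=\pi[U]\cap\pi[K\sm U]$. If $D$ contained a non-empty open set $V$, then the
proper closed set $K\sm(U\cap\pi^{-1}[V])$ would be mapped onto $L$. So $D$ has
empty interior. It follows that $D\sub\partial\pi[U]\cup\partial\pi[K\sm U]$, and
hence $|D|<\frakc$.

Every closed set $E$ with $\rho(E)>0$ contains two disjoint closed sets of positive
measure, because the support of the restriction of $\rho$ to $E$ has at least two
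points. Iterating this and using compactness, we get $|E|\ge\frakc$. Thus
$\rho(D)=0$. Since
\[U\sub\pi^{-1}[\pi[U]]\sub U\cup\pi^{-1}[D],\]
we have $\mu(U)=\rho(\pi[U])$, and the values on clopen sets determine $\mu$.
\end{proof}

By Proposition \ref{prop:lift} we obtain the following result, proved in
\cite{KSZ20} for $\delta\le\frakc$ and left open there for $\delta>\frakc$.

\begin{theorem}\label{thm:tau}
Let $\tau<\frakc$ and let $\delta$ be any ordinal. If $\system$ is a system of
$\tau$-simple extensions, then $K_\delta$ has the fsJNP.\qed
\end{theorem}

\section{Products and the fsJNP}

For $f\in C(K)$ and $g\in C(L)$ we write $(f\otimes g)(x,y)=f(x)g(y)$.

\begin{theorem}\label{thm:product}
If $K$ and $L$ are infinite compact spaces, then $K\times L$ has the fsJNP.
\end{theorem}
\begin{proof}
For $n\ge1$, choose distinct points $x_s\in K$, $s\in\{-1,1\}^n$, and distinct
points $y_i\in L$, $i<n$. Put
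\[\mu_n=\frac{1}{n2^n}\sum_s\sum_{i<n}s(i)\,\delta_{(x_s,y_i)},\]
so that $\|\mu_n\|=1$. The sum $\sum_s s(i)s(j)$ equals $2^n$ for $i=j$. For
$i\ne j$ it equals $0$, as we see by changing the sign of $s(i)$. Hence, if
$\|f\|_\infty,\|g\|_\infty\le1$, then the Cauchy--Schwarz inequality gives
\begin{align*}
\mu_n(f\otimes g)^2
&=\frac{1}{n^24^n}\Big(\sum_s f(x_s)\sum_{i<n}s(i)g(y_i)\Big)^2\\
&\le\frac{1}{n^22^n}\sum_s\Big(\sum_{i<n}s(i)g(y_i)\Big)^2
=\frac1{n^2}\sum_{i<n}g(y_i)^2\le\frac1n.
\end{align*}
Thus $\mu_n\to0$ on the linear span of the functions $f\otimes g$. This span is
dense in $C(K\times L)$ by the Stone--Weierstrass theorem, and the measures have
norm $1$, so $\mu_n\to0$ weakly*.
\end{proof}

\begin{remark}
The proof gives
$|\mu_n(f\otimes g)|\le n^{-1/2}\|f\|_\infty\|g\|_\infty$, while
\cite[Theorem 1(5)]{KS25} has this bound with the additional factor $8/\sqrt\pi$.
Only the orthogonality of the columns of the sign matrix $(s(i))_{s,i}$ was used.
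For $n$ a power of $2$ we may thus take an $n\times n$ Hadamard matrix instead, and
get the same bound with $n^2$ points in the support in place of $n2^n$.
\end{remark}

Theorem \ref{thm:groth} and the result of \cite{BKS19} quoted in the Introduction
now yield the consequences drawn in \cite{KSZ20}.

\begin{corollary}
If $K$ and $L$ are infinite compact spaces, then $K\times L$ fails the
$\ell_1$-Grothendieck property and $C_p(K\times L)$ contains a complemented copy of
$(c_0)_p$.\qed
\end{corollary}

\end{document}
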